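\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage{fullpage}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cpt}{\mathbb K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\NSH}{\mathtt{NSH}}
\newcommand{\SW}{\mathtt{SW^f}}
\newcommand{\Kaz}{\mathtt{Kaz}}
\newcommand{\hSp}{\mathtt{hSp}}
\newcommand{\C}{\textup{C}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
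\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{Rem}{Remark}

\begin{document}

\title{Noncommutative stable homotopy and finite factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to every $\mathrm{II}_1$ factor an exact, continuous and homotopy invariant functor from separable $C^*$-algebras to commutative $C^*$-algebras. These functors yield homology theories on the noncommutative stable homotopy category $\NSH$. They vanish on all nuclear, all stable and all $\cZ$-stable algebras, but they detect the reduced $C^*$-algebra of every infinite group with property (T). We then prove a rigidity theorem: among the $C^*$-algebras generated by groups with property (T), the isomorphism class in $\NSH$ determines all finite factor representations, with multiplicities. In particular, if two such groups have trivial amenable radical and their reduced $C^*$-algebras are stably homotopy equivalent, then their von Neumann algebras are isomorphic. The stable homotopy groups of spheres split off the endomorphism ring of each of these reduced $C^*$-algebras.
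\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\begin{center}
{\bf Introduction}
\end{center}

Connes and Higson built bivariant E-theory out of asymptotic morphisms \cite{ConHig}. If one inverts the suspension but does not tensor with the compact operators, one obtains noncommutative stable homotopy theory \cite{ConBook,DadNote}. Thom organised this theory into a triangulated category $\NSH$, which is universal for homology theories on separable $C^*$-algebras \cite{Thom}. Mahanta showed that $\NSH$ is topological by embedding its opposite in the homotopy category of noncommutative spectra \cite{Mah}. Two expectations run through \cite{Mah}: that $\NSH$ is finer than bivariant K-theory, and that it is a source of new homology theories. For algebras built from matrices these have been made precise by Arone--Barnea--Schlank \cite{ABS1,ABS2}, and there the additional information comes from spaces of finite dimensional representations. A simple infinite dimensional algebra has no such representations. One might therefore guess that $\NSH$ sees nothing beyond E-theory on well behaved simple algebras.

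We show that this guess is wrong. The category $\NSH$ sees representations in $\mathrm{II}_1$ factors in much the same way as it sees representations in matrix algebras.

Our first result concerns all separable $C^*$-algebras. For a $\mathrm{II}_1$ factor $M$ we construct a locally compact space $X_M(D)$ out of the irreducible representations of $D$ in large corners of an ultrapower of $M$. The functor $D\mapsto \C_0(X_M(D))$ is exact, homotopy invariant and continuous (see Theorem \ref{main1}). Every cohomology theory of compact spaces thus gives a homology theory of $C^*$-algebras. These theories vanish on nuclear, stable and $\cZ$-stable algebras. Nevertheless, they detect $C^*_r(\Gamma)$ for every infinite group $\Gamma$ with property (T). It follows that $C^*_r(\Gamma)$ lies outside the thick subcategory generated by all those algebras (see Corollary \ref{thick}).

Our second result is a rigidity theorem. Call a unital $C^*$-algebra a \emph{Kazhdan algebra} if it is generated by a unitary representation of a group with property (T). For a finite factor $M$, let $T_M(A)$ be the set of tracial states of $A$ whose GNS representation generates a copy of $M$. We prove that the wedge of spheres indexed by $T_M(A)$ is functorial for \emph{all} morphisms in $\NSH$ between Kazhdan algebras (see Theorem \ref{main2}). Hence Kazhdan algebras that are isomorphic in $\NSH$ generate the same finite factors, with the same multiplicities. For groups $\Gamma,\Lambda$ with property (T), where $\Gamma$ has trivial amenable radical, we obtain
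\[
C^*_r(\Gamma)\cong C^*_r(\Lambda)\ \text{ in }\NSH\quad\Longrightarrow\quad L(\Gamma)\cong L(\Lambda)
\]
(see Corollary \ref{groups}). Moreover, the Spanier--Whitehead category is a retract of the full subcategory of $\NSH$ spanned by the shifts of the algebras $\C(K)\otimes C^*_r(\Gamma)$, and the corner embedding of $C^*_r(\Gamma)$ in $M_2(C^*_r(\Gamma))$ is not invertible (see Corollary \ref{split}). This applies to nontrivial torsion-free hyperbolic groups with property (T), whose reduced $C^*$-algebras are simple, have stable rank one \cite{DykHar} and have strict comparison \cite{AGKP}.

Several ideas that we use are due to others. The model for $X_M(D)$ is the classical space of $n$-dimensional irreducible representations, and its topology comes from the model theory of $\mathrm{II}_1$ factors \cite{FHS}. Lemma \ref{local} is a form of the argument by which Connes proved that property (T) makes the outer automorphism group discrete \cite{Con80}. Lemma \ref{index} is the familiar combination of property (T) with the basic construction; compare \cite{Chr,ConJon}. Skandalis used property (T) to produce exotic classes in bivariant K-theory \cite{Ska}. Isolation phenomena for representations and traces in the presence of property (T) are studied in \cite{Brown,LSV}. The localizations of noncommutative spectra at strongly self-absorbing algebras are studied in \cite{MahSym}. We have not found the functors constructed here, or a rigidity theorem for $\NSH$, in the literature.

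The main difficulty in the rigidity theorem is that an asymptotic morphism only supplies approximate representations. Property (T) provides no general way to correct these to true ones. We show that the approximate representations which contribute to a stable homotopy class persist for all time, and that persistence forces them to converge.

The following notation is used throughout.
\begin{enumerate}
\item $X_M(D)=$ the $M$-spectrum of $D$, and $\Xi_M(D)=\C_0(X_M(D))$.
\item $\Irr(A,M)=$ the conjugacy classes of irreducible homomorphisms $A\to M$.
\item $\Kaz=$ the full subcategory of $\NSH$ on the shifts of the algebras $\C(K)\otimes A$, with $A$ a Kazhdan algebra and $K$ a finite pointed CW complex.
\item $\Theta_M=$ the functor from $\Kaz^{\mathrm{op}}$ to the stable homotopy category $\hSp$.
\end{enumerate}

In Section \ref{prelim} we recall what we need about $\NSH$ and prove two lemmas on Kazhdan algebras. In Section \ref{spectrum} we construct $\Xi_M$. In Section \ref{functor} we construct $\Theta_M$; this section is independent of Section \ref{spectrum}. Section \ref{rigidity} contains the applications to group $C^*$-algebras.

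\vspace{2mm}
\noindent
{\bf Notation and conventions:} All $C^*$-algebras other than von Neumann algebras are separable, and homomorphisms are $*$-homomorphisms that need not be unital. A finite factor carries its normalized trace $\tau$ and the norm $\|x\|_2=\tau(x^*x)^{1/2}$. The letter $M$ always denotes a finite factor with separable predual. We fix a free ultrafilter $\omega$ and write $M^\omega$ for the tracial ultrapower. The \emph{support} of a homomorphism into a von Neumann algebra is the unit of the weak closure of its image. For a finite pointed CW complex $K$, we write $\C(K)$ for the functions vanishing at the basepoint $*$. We write $\{L,K\}$ for the group of stable homotopy classes of maps $L\to K$.

\begin{Rem}
We do not compute $X_M(D)$ in full for any $D$ for which it is nonempty. The rigidity theorem assumes property (T) on both sides. Neither result gives information about infinite dimensional simple nuclear algebras.
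\end{Rem}

\section{Noncommutative stable homotopy and Kazhdan algebras}\label{prelim}

\subsection{The category $\NSH$}
The objects of $\NSH$ are pairs $(D,n)$ with $n\in\ZZ$, and we write $D$ for $(D,0)$. The morphisms are
\[
\NSH((D,n),(E,m))={\varinjlim}_r\,[[\Sigma^{r+n}D,\Sigma^{r+m}E]].
\]
Here $\Sigma^rD=\C(S^r)\otimes D$, and $[[-,-]]$ denotes homotopy classes of asymptotic morphisms. Addition is concatenation in a suspension coordinate of the target. We use three known facts.

\begin{itemize}
\item[(N1)] A homotopy invariant functor from $C^*$-algebras to a triangulated category, which takes extensions naturally to exact triangles, induces an exact functor on $\NSH$ \cite[Theorem 3.3.6]{Thom}.
\item[(N2)] The assignment $K\mapsto\C(K)$ is a fully faithful contravariant functor from the Spanier--Whitehead category $\SW$ of finite complexes to $\NSH$ \cite{DadNote,Thom}.
\item[(N3)] An asymptotic morphism can be represented by a family of maps $f_t\colon D\to E$, $t\geqslant1$, such that $a\mapsto(f_t(a))_t$ is a continuous map $D\to\C_b([1,\infty),E)$. We always use such equicontinuous families. Given composable $f,g$ and a finite subset of $D$, there is a continuous function $T_0$ with the following property. For every increasing continuous $T\geqslant T_0$, the composite class has a representative that agrees asymptotically on this finite set with $s\mapsto g_{T(s)}\circ f_s$. See \cite{ConHig} and \cite[Section 25]{Bla}.
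\end{itemize}

Let $t_n\to\infty$ and let $\chi_n\colon E\to M$ be any homomorphisms. Then the sequence $\chi_n\circ f_{t_n}$ defines a homomorphism $D\to M^\omega$, which we call its \emph{ultralimit}.

\subsection{Kazhdan algebras}

\begin{defn}
A \emph{Kazhdan algebra} is a unital $C^*$-algebra that is generated by a unitary representation of a countable group with property (T).
\end{defn}

\begin{ex}
The full and the reduced $C^*$-algebra of a group with property (T) are Kazhdan algebras. If $A$ is a Kazhdan algebra, then so is $M_n(A)$: take the product of the group with a finite group that acts irreducibly on $\CC^n$.
\end{ex}

For each Kazhdan algebra $A$ we fix such a group $G$ and a finite generating set $S\ni1$, and we denote the elements of $G$ and their images in $A$ by the same letters. We also fix $\kappa\in(0,1]$ such that
\begin{equation}\label{T}
\|\xi-P\xi\|\leqslant\kappa^{-1}\max_{\gamma\in S}\|\gamma\xi-\xi\|
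\end{equation}
in every unitary representation of $G$, where $P$ projects onto the invariant vectors \cite[Chapter 1]{BHV}. Recall that $P\xi$ lies in the closed convex hull of the orbit of $\xi$. We attach subscripts to these data when several algebras are in play.

Let $N$ be a finite factor. A homomorphism $\sigma\colon A\to N$ is \emph{irreducible} if it is unital and $\sigma(A)'\cap N=\CC$. For tuples $v,w\in N^S$ put
\begin{align*}
d(v,w)&=\inf_{u\text{ unitary}}\ \max_{\gamma\in S}\|v_\gamma-uw_\gamma u^*\|_2,\\
\delta(v)&=\max\Big\{\|1-v_1\|_2,\ \sup_{\|x\|\leqslant1}\Big(\|x-\tau(x)\|_2-\kappa^{-1}\max_{\gamma\in S}\|[x,v_\gamma]\|_2\Big)\Big\}.
\end{align*}
Then $d$ is a pseudometric and $\delta$ is Lipschitz with respect to $d$. Both commute with ultralimits, since contractions and unitaries of $M^\omega$ lift to sequences of the same kind. We write $\sigma(S)$ for the tuple $(\sigma(\gamma))_{\gamma\in S}$, and $d(v,\sigma)$ for $d(v,\sigma(S))$.

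By \eqref{T}, applied to the conjugation action on $L^2(N)$, a homomorphism $\sigma$ is irreducible if and only if $\delta(\sigma(S))=0$. In particular, a sequence of irreducible homomorphisms $\sigma_n\colon A\to M$ defines an irreducible homomorphism $\sigma_\omega\colon A\to M^\omega$.

In the rest of this section $X$ is a second countable locally compact space and $\Phi\colon\C_0(X)\otimes A\to N$ is a homomorphism. For $h\in\C_0(X)$ we write $\Phi(h\otimes S)$ for the tuple $(\Phi(h\otimes\gamma))_{\gamma\in S}$.

\begin{rem}\label{zero}
If $\delta(\Phi(h\otimes S))=0$, then $\Phi=\ev_x\otimes\sigma$ with $\sigma$ irreducible and $h(x)=1$. Indeed, $\Phi(\C_0(X)\otimes1)$ commutes with the tuple and hence is scalar, and $\Phi(h\otimes1)=1$.
\end{rem}

\begin{lem}\label{local}
Let $\sigma\colon A\to N$ be irreducible and let $h\geqslant0$. If $d(\Phi(h\otimes S),\sigma)<\kappa/3$, then $\Phi=\ev_x\otimes\Ad(u)\sigma$ for some $x\in X$ and some unitary $u\in N$. In particular, irreducible homomorphisms at distance less than $\kappa/3$ are unitarily conjugate.
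\end{lem}

\begin{proof}
After conjugating $\sigma$ we have $\|\Phi(h\otimes\gamma)-\sigma(\gamma)\|_2\leqslant a<\kappa/3$ for all $\gamma\in S$. Let $p$ be the support of $\Phi$. There is a unital homomorphism $\Pi\colon A\to pNp$, commuting with $\Phi(\C_0(X)\otimes1)$, such that $\Phi(k\otimes b)=\Phi(k\otimes1)\Pi(b)$. Put $H=\Phi(h\otimes1)$. From $\|1-H\|_2\leqslant a$ we get $\|1-p\|_2\leqslant a$ and $\|p-H\|_2\leqslant a$. Hence $\|\Pi(\gamma)-\sigma(\gamma)\|_2\leqslant2a$.

Let $G$ act on $pL^2(N)$ by $g\cdot\xi=\Pi(g)\xi\sigma(g)^*$. By \eqref{T} the vector $p$ is at distance less than $2/3$ from the invariant vector $w=Pp$. As $\|p\|_2>2/3$, we have $w\neq0$. Moreover, $w$ is a contraction in $pN$ with $\Pi(g)w=w\sigma(g)$ for all $g$. So $w^*w$ commutes with $\sigma(A)$ and is a scalar. Since $N$ is finite, $w$ is a multiple of a unitary $u$. Thus $p=1$ and $\Pi=\Ad(u)\sigma$. Finally $\Phi(\C_0(X)\otimes1)$ commutes with $\Pi(A)$, so it is scalar.
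\end{proof}

The next lemma says that a homomorphism is nearly irreducible as soon as some part of its image is.

\begin{lem}\label{transfer}
Let $A,B$ be Kazhdan algebras and let $\Phi\colon\C_0(X)\otimes B\to N$ be a homomorphism. Let $h\in\C_0(X)$ satisfy $0\leqslant h\leqslant1$, and let $a=(a_\gamma)_{\gamma\in S_A}$ be a tuple in $\C_0(X)\otimes B$ with $ha_1=a_1$. Then
\[
\delta_B(\Phi(h\otimes S_B))\leqslant4\,\delta_A(\Phi(a)).
\]
\end{lem}

\begin{proof}
Put $v=\Phi(h\otimes S_B)$ and $\epsilon=\delta_A(\Phi(a))$. As $\delta_B(v)\leqslant1$, we may assume that $\epsilon<1/4$. Every contraction $x$ that commutes with the image of $\Phi$ satisfies $\|x-\tau(x)\|_2\leqslant\epsilon$.

Consider the abelian von Neumann algebra generated by $1$ and $\Phi(\C_0(X)\otimes1)$. Each of its projections $e$ satisfies $\tau(e)(1-\tau(e))\leqslant\epsilon^2$. So $\tau(e)\leqslant2\epsilon^2$ or $\tau(e)\geqslant1-2\epsilon^2$. The projections of the second kind are closed under products, since $2\epsilon^2<1/3$. Their infimum $z$ is therefore a minimal projection with $\|1-z\|_2\leqslant\sqrt2\epsilon$.

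We have $\Phi(a_1)z\neq0$, because $\|1-\Phi(a_1)\|_2\leqslant\epsilon$. It follows that $z\Phi=\ev_y\otimes\Pi$ for some $y\in X$ and some unital $\Pi\colon B\to zNz$, and that $a_1(y)\neq0$. Hence $h(y)=1$ and $zv_\gamma=\Pi(\gamma)$. In particular $\|1-v_1\|_2\leqslant\sqrt2\epsilon$.

Now let $x\in N$ be any contraction. By \eqref{T} there is a contraction $x'\in zNz$ that commutes with $\Pi(B)$ and satisfies
\[
\|zxz-x'\|_2\leqslant\kappa_B^{-1}\max_\gamma\|[zxz,\Pi(\gamma)]\|_2\leqslant\kappa_B^{-1}\max_\gamma\|[x,v_\gamma]\|_2 .
\]
The element $x'$ commutes with the whole image of $\Phi$. Therefore
\[
\|x-\tau(x)\|_2\leqslant\|x-\tau(x')\|_2\leqslant2\sqrt2\epsilon+\kappa_B^{-1}\max_\gamma\|[x,v_\gamma]\|_2+\epsilon ,
\]
and $2\sqrt2+1<4$.
\end{proof}

\section{Homology theories from $\mathrm{II}_1$ factors}\label{spectrum}

In this section $M$ is a $\mathrm{II}_1$ factor and $\cM=M^\omega$.

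\subsection{Types of homomorphisms}
A \emph{formula} is a real valued function of finitely many variables, ranging over operator norm balls of $\cM$, of the following kind. One starts from the functions $\re\tau(p)$, where $p$ is a $*$-polynomial with coefficients in $M$. One then applies continuous operations, and suprema and infima over balls. Formulas are uniformly continuous for $\|\cdot\|_2$. The \emph{type} $\tp(a)$ of a countable tuple $a$ in $\cM$ is the list of the values of all formulas at $a$. Types carry the topology of pointwise convergence.

The ultrapower $\cM$ is countably saturated \cite{BBHU,FHS}. Since $M$ is separable, this has the following standard consequences.

\begin{itemize}
\item[(S1)] The types of countable tuples with prescribed norm bounds form a compact metrizable space.
\item[(S2)] If $\tp(a)=\tp(a')$ and $b$ is a countable tuple, then $\tp(a,b)=\tp(a',b')$ for some $b'$.
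\item[(S3)] Suppose that $\tp(a_n)\to\tp(a)$ and that the tuples $b_n$ satisfy fixed norm bounds. Then there is a tuple $b$ such that $\tp(a_n,b_n)\to\tp(a,b)$ along a subsequence.
\end{itemize}
Here (S3) follows from (S1) and (S2).

The type of a homomorphism $\Phi\colon D\to\cM$ is the type of its values on a countable dense $\mathbb Q[i]$-$*$-subalgebra. The choice of this subalgebra is immaterial. The types of homomorphisms form a compact metrizable space $Z(D)$, which is contravariantly functorial in $D$.

Write $\Phi\sim\Psi$ if $\tp(\Ad(u)\Phi)=\tp(\Psi)$ for some unitary $u\in\cM$. By (S2) this defines an equivalence relation on $Z(D)$. By (S3), applied with $b_n=u_n$, it is closed.

\subsection{The $M$-spectrum of a $C^*$-algebra}
Call a projection $z$ \emph{large} for $\Phi\colon D\to\cM$ if $z$ is a minimal projection of $\Phi(D)'\cap\cM$ and $\tau(z)>1/2$. Two large projections have a nonzero infimum and hence coincide. So a large projection is central in $\Phi(D)'\cap\cM$. It lies under the support of $\Phi$, because nonzero corners of $\cM$ have no minimal projections.

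\begin{defn}
The \emph{core} of $\Phi$ is $\Phi^\flat=z\Phi$ if $\Phi$ has a large projection $z$, and $\Phi^\flat=0$ otherwise. We say that $\Phi$ is an \emph{$M$-point} of $D$ if $\Phi=\Phi^\flat\neq0$.
\end{defn}

Thus $\Phi$ is an $M$-point if and only if its support $z$ satisfies $\tau(z)>1/2$ and $\Phi(D)'\cap z\cM z=\CC z$. In that case the weak closure of $\Phi(D)$ is a factor.

\begin{lem}\label{core}
Let $\Phi,\Psi\colon D\to\cM$ be homomorphisms.
\begin{enumerate}
\item $\Phi^\flat=0$ if and only if $1$ is a sum of three projections in $\Phi(D)'\cap\cM$ of trace at most $1/2$.
\item If $e\in\Phi(D)'\cap\cM$ is a projection with $\tau(e)\geqslant1/2$, then $(e\Phi)^\flat=\Phi^\flat$.
\item $(\Phi\circ f)^\flat=(\Phi^\flat\circ f)^\flat$ for every homomorphism $f\colon D'\to D$.
\item If $\Phi\sim\Psi$, then $\Phi^\flat\sim\Psi^\flat$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A large projection is central and minimal, so it would lie under one of the three projections. Conversely, suppose that there is no large projection. Then a maximal abelian subalgebra of $\Phi(D)'\cap\cM$ has only atoms of trace at most $1/2$. In such an algebra each projection of trace greater than $1/2$ dominates one with trace in $[1/4,1/2]$. Splitting off such a projection at most twice gives the partition.

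(2) Let $p$ be the support of $e\Phi$. The relative commutants of $\Phi$ and of $e\Phi$ have the same corner at $p$. A large projection for $e\Phi$ lies under $p$. A large projection for $\Phi$ meets $e$, hence lies under $e$, and hence lies under $p$. So the large projections are the same.

(3) If $\Phi$ has a large projection $z$, apply (2) to $\Phi\circ f$ and $z$. Otherwise both sides vanish by (1).

(4) We may assume that $\tp(\Phi)=\tp(\Psi)$. If $z$ is large for $\Phi$, choose $z'$ with $\tp(\Phi,z)=\tp(\Psi,z')$. Then $z'$ is a projection of the same trace that commutes with $\Psi(D)$. It is minimal, since (S2) transfers its subprojections back to subprojections of $z$. Hence $\tp(\Phi^\flat)=\tp(\Psi^\flat)$. By symmetry, $\Phi^\flat=0$ implies $\Psi^\flat=0$.
\end{proof}

Write $\Phi\approx\Psi$ if $\Phi^\flat\sim\Psi^\flat$.

\begin{prop}\label{closed}
The equivalence relation $\approx$ on $Z(D)$ is closed.
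\end{prop}

\begin{proof}
Let $\Phi_n\approx\Psi_n$, with $\tp(\Phi_n)\to\tp(\Phi)$ and $\tp(\Psi_n)\to\tp(\Psi)$. If infinitely many of the cores vanish, then $\Phi^\flat=0=\Psi^\flat$ by Lemma \ref{core} (1) and (S3).

Otherwise let $z_n$ and $z_n'$ be the large projections. By (S3) we may assume that $\tp(\Phi_n,z_n)\to\tp(\Phi,e)$ and $\tp(\Psi_n,z'_n)\to\tp(\Psi,e')$. Here $e$ and $e'$ are projections of trace at least $1/2$ that commute with $\Phi(D)$ and $\Psi(D)$ respectively. Since $z_n\Phi_n\sim z_n'\Psi_n$ and $\sim$ is closed, we get $e\Phi\sim e'\Psi$. Parts (2) and (4) of Lemma \ref{core} now give $\Phi^\flat\sim\Psi^\flat$.
\end{proof}

\begin{defn}
Let $X_M^+(D)=Z(D)/\!\approx$. By Proposition \ref{closed} this is a compact metrizable space. It is pointed by the class of $0$. The complement $X_M(D)$ of the basepoint is the \emph{$M$-spectrum} of $D$, and we put $\Xi_M(D)=\C_0(X_M(D))$.
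\end{defn}

The elements of $X_M(D)$ are the $\sim$-classes of $M$-points. By Lemma \ref{core} (3) and (4), a homomorphism $D'\to D$ induces a pointed continuous map $X^+_M(D)\to X_M^+(D')$. So $\Xi_M$ is a covariant functor with values in separable commutative $C^*$-algebras.

\begin{thm}\label{main1}
For every $\mathrm{II}_1$ factor $M$ the functor $\Xi_M$ has the following properties.
\begin{enumerate}
\item It takes short exact sequences to short exact sequences.
\item There is an isomorphism $\Xi_M(\C_0(Y)\otimes D)\cong\C_0(Y)\otimes\Xi_M(D)$, natural in $\C_0(Y)$ and in $D$. In particular $\Xi_M$ preserves homotopies.
\item It preserves sequential inductive limits.
\end{enumerate}
Consequently $\Xi_M$ induces an exact functor $\NSH\to\NSH$.
\end{thm}

\begin{proof}
We repeatedly use that a continuous bijection of compact Hausdorff spaces is a homeomorphism.

(1) Let $I$ be an ideal of $D$ and let $\Phi$ be an $M$-point of $D$. The weak closure of $\Phi(I)$ is an ideal in a factor. So either $\Phi$ factors through $D/I$, or $\Phi(I)$ and $\Phi(D)$ have the same weak closure. In the second case $\Phi|_I$ is an $M$-point of $I$, and $\Phi(a)=\lim_k\Phi(ae_k)$ in $\|\cdot\|_2$ for an approximate unit $(e_k)$ of $I$. As formulas are continuous, the $\sim$-class of $\Phi|_I$ determines that of $\Phi$. Conversely, every $M$-point of $I$ extends to a homomorphism of $D$ into the same weak closure, and this extension is an $M$-point.

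Hence $X^+_M(D/I)\to X^+_M(D)$ is injective. The map $X_M^+(D)\to X_M^+(I)$ collapses its image and maps the complement bijectively onto $X_M(I)$. So $X_M^+(I)=X_M^+(D)/X_M^+(D/I)$, as required.

(2) The map $(y,\Phi)\mapsto\ev_y\otimes\Phi$ is continuous from $Y^+\times Z(D)$ to $Z(\C_0(Y)\otimes D)$ and commutes with taking cores. It descends to a natural continuous map
\[
Y^+\wedge X_M^+(D)\to X_M^+(\C_0(Y)\otimes D).
\]
This map is surjective, because an $M$-point generates a factor and is therefore scalar on $\C_0(Y)$. It is injective, because the $\sim$-class of a homomorphism determines its kernel and hence determines $y$.

(3) Let $D=\varinjlim D_n$, with maps $j_{n,k}\colon D_k\to D_n$ and $j_k\colon D_k\to D$. We must show that $X^+_M(D)\to\varprojlim X_M^+(D_n)$ is bijective.

Let $\Phi_n\colon D_n\to\cM$ represent a compatible sequence. By (S1) we may pass to a subsequence along which the joint types of the $\Phi_n\circ j_{n,k}$, for $k=1,2,\dots$, converge. The limit is the type of a compatible family of homomorphisms, that is, of a homomorphism $\Phi\colon D\to\cM$. By continuity $\Phi\circ j_k\approx\Phi_k$. This proves surjectivity.

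Next let $\Phi$ be an $M$-point of $D$ with support $z$. By Lemma \ref{core} (1) and (S3), the homomorphism $\Phi\circ j_n$ has a large projection $z_n$ for all large $n$. In particular $\Phi$ is not sent to the basepoint. As $z_n$ is central and minimal in the relative commutant of $\Phi\circ j_n$, we have $z_n\leqslant z_{n+1}\leqslant z$. The supremum of the $z_n$ commutes with $\Phi(D)$, so it equals $z$. Therefore
\[
\Phi\circ j_k=\lim_n\,(\Phi\circ j_n)^\flat\circ j_{n,k}\qquad\text{pointwise in }\|\cdot\|_2 .
\]
Suppose that another $M$-point $\Psi$ has the same image in the inverse limit. Since $\sim$ is closed, the last formula gives $\Phi\circ j_k\sim\Psi\circ j_k$ for all $k$. So there are unitaries $u_k$ with $\tp(\Ad(u_k)\Phi)\to\tp(\Psi)$, and hence $\Phi\sim\Psi$. This proves injectivity.

The last assertion follows from (1), (2) and (N1).
\end{proof}

\begin{ex}
The reduced \v{C}ech cohomology groups $\check H^{-k}(X_M^+(D);\ZZ)$ form a homology theory on separable $C^*$-algebras that commutes with inductive limits.
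\end{ex}

\subsection{Vanishing and nonvanishing}

\begin{prop}\label{vanish}
If $\Xi_M(D)\neq0$, then $D$ has a tracial state that generates a $\mathrm{II}_1$ factor without property Gamma. In particular, $\Xi_M(D)=0$ if $D$ is nuclear, stable or $\cZ$-stable.
\end{prop}

\begin{proof}
Let $\Phi$ be an $M$-point with support $z$. The weak closure $N$ of $\Phi(D)$ is a finite factor with trivial relative commutant in the $\mathrm{II}_1$ factor $z\cM z$. So $N$ is infinite dimensional. If $N$ had property Gamma, it would contain unitaries of trace zero that asymptotically commute with $\Phi(D)$. By (S3) some unitary of trace zero in $z\cM z$ would then commute with $\Phi(D)$, which is impossible.

A stable algebra has no tracial state. A $\mathrm{II}_1$ factor generated by a nuclear algebra is the hyperfinite factor $R$ \cite{Con76}. One generated by a $\cZ$-stable algebra has $R$ as a tensor factor. In both cases it has property Gamma.
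\end{proof}

\begin{prop}\label{nonvanish}
Let $A$ be a Kazhdan algebra with an irreducible homomorphism $\sigma\colon A\to M$. Then $\sigma$ is an isolated point of $X_M(A)$. So $\CC$ is a direct summand of $\Xi_M(A)$.
\end{prop}

\begin{proof}
As $\delta(\sigma(S))=0$, the homomorphism $\sigma$ remains irreducible in $\cM$. So it is an $M$-point.

The function $\Phi\mapsto d(\Phi(S),\sigma)$ is continuous on $Z(A)$. Indeed, it is a uniform limit of formulas, since $\sigma(S)$ lies in $M$ and every unitary has the form $\exp(i\pi\re x)$ for a contraction $x$. By Lemma \ref{local}, with $X$ a point, the open set on which this function is less than $\kappa/3$ consists of the types of the conjugates of $\sigma$.

This open set is the entire $\approx$-class of $\sigma$. For if $\Phi^\flat\sim\sigma$, then $\Phi^\flat$ is conjugate to $\sigma$. In particular it is unital, so $\Phi=\Phi^\flat$.
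\end{proof}

\begin{cor}\label{thick}
Let $\cT\subset\NSH$ be the thick subcategory generated by all nuclear, all stable and all $\cZ$-stable $C^*$-algebras. Let $A$ be a Kazhdan algebra with a tracial state that generates a $\mathrm{II}_1$ factor, for instance $A=C^*_r(\Gamma)$ with $\Gamma$ an infinite group with property (T). Then the functor
\[
(\SW)^{\mathrm{op}}\to\NSH/\cT,\qquad K\mapsto\C(K)\otimes A,
\]
is faithful. In particular $A\notin\cT$.
\end{cor}

\begin{proof}
The example qualifies because $C^*_r(\Gamma)$ has an extreme tracial state and no finite dimensional representations.

Let $M$ be the factor generated by the trace. By Proposition \ref{vanish} the exact functor $\Xi_M$ factors through $\NSH/\cT$. After suspension, a nonzero morphism of $\SW$ is given by a stably essential map $k\colon L\to K$. The homomorphism $\Xi_M(k^*\otimes\id_A)=k^*\otimes\id_{\Xi_M(A)}$ has $k^*$ as a direct summand by Proposition \ref{nonvanish}. So it is nonzero in $\NSH$ by (N2).
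\end{proof}

\section{From Kazhdan algebras to spectra}\label{functor}

In this section $M$ is any finite factor with separable predual; matrix algebras are allowed. For a Kazhdan algebra $A$, let $\Irr(A,M)$ be the set of unitary conjugacy classes of irreducible homomorphisms $A\to M$. We do not distinguish classes from their representatives. By Lemma \ref{local}, distinct classes are at distance at least $\kappa/3$.

\subsection{The coefficients of an asymptotic morphism}
Let $N$ be a finite factor, let $\pi\colon A\to N$ be irreducible, and let $\Phi\colon\C(K)\otimes A\to N$ be a homomorphism. Define the \emph{position} $\pos_\pi(\Phi)\in K$ to be $x$ if $\Phi$ is unitarily conjugate to $\ev_x\otimes\pi$, and to be $*$ if there is no such $x$. We first extend the position to maps that are not homomorphisms.

Embed $K$ in some $\RR^m$ with $*=0$, and fix a retraction $r$ of a compact neighbourhood onto $K$. The coordinates $x_1,\dots,x_m$ and the Euclidean norm $\varrho$ belong to $\C(K)$. Let $E_K$ be the finite set consisting of the elements $x_j\otimes1$ and $\varrho\otimes\gamma$ for $\gamma\in S$. For any map $\phi\colon E_K\to N$ put
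\[
b=\big(\re\tau(\phi(x_j\otimes1))\big)_j\in\RR^m,\qquad
e=d\big(\phi(\varrho\otimes S),\,|b|\,\pi(S)\big),
\]
and
\[
\Lambda_\pi(\phi)=\max\{0,\,|b|-4e/\kappa\}\,\frac b{|b|}\in\RR^m,
\]
where $\Lambda_\pi(\phi)=0$ if $b=0$. This function is invariant under unitary conjugation and commutes with ultralimits. It is Lipschitz for the maximum of $\|\cdot\|_2$ over $E_K$, with a constant independent of $N$ and $\pi$.

\begin{lem}\label{position}
If $\Phi$ is a homomorphism, then $\Lambda_\pi(\Phi)=\pos_\pi(\Phi)$.
\end{lem}

\begin{proof}
If $\Phi$ is conjugate to $\ev_x\otimes\pi$, then $b=x$ and $e=0$. Otherwise either $b=0$, or Lemma \ref{local} with $h=\varrho/|b|$ gives $e\geqslant\kappa|b|/3$. In both cases $\Lambda_\pi(\Phi)=0$.
\end{proof}

Let $A,B$ be Kazhdan algebras and let $f\colon\C(K)\otimes A\to\C(L)\otimes B$ be an asymptotic morphism. For $\sigma\in\Irr(B,M)$ and $y\in L$ put $f^\sigma_{t,y}=(\ev_y\otimes\sigma)\circ f_t$.

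As $t\to\infty$, the distance from $\Lambda_\pi(f^\sigma_{t,y})$ to $K$ tends to zero, uniformly in $y$, $\sigma$ and $\pi\in\Irr(A,M)$. Otherwise an ultralimit would contradict Lemma \ref{position}. So there is $t_0$, independent of $\pi$ and $\sigma$, such that
\[
F^{\pi,\sigma}_t(y)=r\big(\Lambda_\pi(f^\sigma_{t,y})\big),\qquad t\geqslant t_0,
\]
is a continuous family of pointed maps $L\to K$. For all sequences $t_n\to\infty$, $y_n$, $\pi_n$, $\sigma_n$ we have
\begin{equation}\label{track}
\lim_\omega F^{\pi_n,\sigma_n}_{t_n}(y_n)=\pos_{\pi_\omega}\big(\lim_\omega f^{\sigma_n}_{t_n,y_n}\big).
\end{equation}

\begin{defn}
The \emph{coefficient} $\theta_{\pi,\sigma}(f)\in\{L,K\}$ is the stable class of $F_t^{\pi,\sigma}$ for $t\geqslant t_0$.
\end{defn}

For fixed $\pi,\sigma$, any two continuous families that satisfy \eqref{track} become uniformly close as $t\to\infty$. They are therefore homotopic. So the coefficient is independent of all choices, and it can be computed from any such family.

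A \emph{collar} for $K$ consists of an open neighbourhood $V$ of $*$, a pointed map $q\colon K\to K$, and a function $h\in\C(K)$. We require that $q$ be homotopic to the identity relative to $*$ with $q(\overline V)=*$, and that $0\leqslant h\leqslant1$ with $h=1$ outside $V$. Collars exist since $K$ is a finite CW complex. Given a collar, we have
\begin{equation}\label{near}
\sup\big\{d\big(f^\sigma_{t,y}(h\otimes S_A),\pi\big)\ :\ F^{\pi,\sigma}_t(y)\notin V\big\}\longrightarrow0\qquad\text{as }t\to\infty,
\end{equation}
where the supremum is over $y$, $\pi$ and $\sigma$. Indeed, by \eqref{track} any ultralimit of such data is conjugate to $\ev_x\otimes\pi_\omega$ with $x\notin V$, and then $h(x)=1$.

\begin{prop}\label{coeff}
The coefficients have the following properties.
\begin{enumerate}
\item They depend only on the class of $f$ in $\NSH$, and they are additive in this class.
\item For each $\sigma$ only finitely many $\theta_{\pi,\sigma}(f)$ are nonzero.
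\item Let $k\colon L\to K$ be a pointed map and $\alpha\colon A\to B$ a homomorphism. Then $\theta_{\pi,\sigma}(k^*\otimes\alpha)$ is $[k]$ if $\sigma\circ\alpha$ is conjugate to $\pi$, and it is $0$ otherwise.
\item $\theta_{\beta\pi,\beta\sigma}(f)=\theta_{\pi,\sigma}(f)$ for every $\beta\in\Aut(M)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A homotopy is an asymptotic morphism into $\C(L\wedge[0,1]_+)\otimes B$, and the construction turns it into a homotopy of maps. The family $\id_{S^1}\wedge F_t^{\pi,\sigma}$ satisfies \eqref{track} for $\Sigma f$. So the coefficients are compatible with suspension. Concatenation of asymptotic morphisms in a suspension coordinate of the target corresponds to concatenation of the maps $F_t^{\pi,\sigma}$.

(2) Fix $t$ such that the supremum in \eqref{near} is less than $\kappa_A/8$. The tuples $f^\sigma_{t,y}(h\otimes S_A)$, $y\in L$, form a compact set. The classes $\pi$ are $\kappa_A/3$-separated, so only finitely many of them lie within $\kappa_A/8$ of this set. For every other $\pi$ the map $q\circ F^{\pi,\sigma}_t$ is constant.

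Part (3) follows from Lemma \ref{position}. Part (4) holds because $\beta$ preserves the trace.
\end{proof}

\subsection{The composition formula}

\begin{thm}\label{compose}
Let $A,B,D$ be Kazhdan algebras. Let $f\colon\C(K)\otimes A\to\C(L)\otimes B$ and $g\colon\C(L)\otimes B\to\C(Q)\otimes D$ be asymptotic morphisms. Then for $\pi\in\Irr(A,M)$ and $\rho\in\Irr(D,M)$ we have
\[
\theta_{\pi,\rho}(g\circ f)=\sum_{\sigma\in\Irr(B,M)}\theta_{\pi,\sigma}(f)\circ\theta_{\sigma,\rho}(g).
\]
\end{thm}

\begin{proof}
Choose collars $(V,q,h)$ for $K$ and $(V',q',h')$ for $L$. Composing $f$ with $q'^*\otimes\id_B$ does not change its class. So we may assume that all the functions $f_s(a)$ vanish on $V'$. Put
\[
c=\kappa_B/4,\qquad\phi_{t,z}=(\ev_z\otimes\rho)\circ g_t,\qquad v(t,z)=\phi_{t,z}(h'\otimes S_B)
\]
for $t\geqslant1$ and $z\in Q$. Let $F^\sigma_s\colon L\to K$ and $G^\sigma_t\colon Q\to L$ be the families that define $\theta_{\pi,\sigma}(f)$ and $\theta_{\sigma,\rho}(g)$.

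\smallskip
\emph{Step 1: the reparametrization.} There is an increasing continuous function $T$, with $T(s)\geqslant s$, such that the following hold for all $s\geqslant1$, $t\geqslant T(s)$ and $z\in Q$.
\begin{itemize}
\item[(a)] $\delta_B(v(t,z))\leqslant4\,\delta_A\big(\phi_{t,z}(f_s(h\otimes S_A))\big)+1/s$.
\item[(b)] If $\sigma\in\Irr(B,M)$ and $d(v(t,z),\sigma)\leqslant c$, then there is a unitary $u\in M$ such that, with $y=G_t^\sigma(z)$,
\[
\|\phi_{t,z}(f_s(a))-u\,f^\sigma_{s,y}(a)\,u^*\|_2\leqslant1/s\qquad\text{for all }a\in E_K.
\]
\end{itemize}
It suffices to prove this for $s\in[1,n]$, with $1/n$ in place of $1/s$, for all sufficiently large $t$. Suppose that it fails for data $s_k,t_k,z_k,\sigma_k$ with $t_k\to\infty$. Let $s=\lim_\omega s_k$, and let $\Phi$ be the ultralimit of the $\phi_{t_k,z_k}$. By equicontinuity the ultralimit of $\phi_{t_k,z_k}(f_{s_k}(a))$ is $\Phi(f_s(a))$.

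A failure of (a) now contradicts Lemma \ref{transfer}, since $h'f_s(a)=f_s(a)$. In case (b), Lemma \ref{local} gives $\Phi=\ev_y\otimes\Ad(u)\sigma_\omega$. By \eqref{track} we have $y=\lim_\omega G^{\sigma_k}_{t_k}(z_k)$. Lifting $u$ to a sequence of unitaries gives a contradiction.

We take $T$ so large that (N3) also applies, for the finite set $E_K\cup(h\otimes S_A)$. Then for large $s$ the maps
\[
H_s\colon Q\to K,\qquad H_s(z)=r\big(\Lambda_\pi(\phi_{T(s),z}\circ f_s)\big),
\]
represent $\theta_{\pi,\rho}(g\circ f)$.

\smallskip
\emph{Step 2: a gap.} Let $W$ be the closed set of pairs $w=(s,z)$ with $H_s(z)\notin V$. For any pair $w=(s,z)$ write $v(w)=v(T(s),z)$. By \eqref{near} for the composite, $\delta_A(\phi_{T(s),z}(f_s(h\otimes S_A)))$ tends to zero uniformly on $W$ as $s\to\infty$. By (a), so does $\delta_B(v(w))$.

Consider any sequence $w_n=(s_n,z_n)$ in $W$ with $s_n\to\infty$. By Remark \ref{zero}, the ultralimit of the tuples $v(w_n)$ is $\Pi(S_B)$ for an irreducible $\Pi\colon B\to M^\omega$. By Lemma \ref{local}, two irreducible homomorphisms at distance at most $c$ are at distance zero. It follows that there is a nonincreasing function $\eta$, with $\eta(s)\to0$, such that
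\begin{align*}
d(v(w),v(w'))\leqslant c\ &\Longrightarrow\ d(v(w),v(w'))\leqslant\eta(s),\\
d(v(w),\sigma)\leqslant c\ &\Longrightarrow\ d(v(w),\sigma)\leqslant\eta(s)
\end{align*}
for all $w=(s,z)$ and $w'=(s',z')$ in $W$ with $s\leqslant s'$, and all $\sigma\in\Irr(B,M)$.

Choose $s_0$ with $\eta(s_0)<c/2$, and from now on restrict to $s\geqslant s_0$. Then $d(v(w),v(w'))\leqslant c$ is an equivalence relation on $W$. Its classes are open in $W$, and hence closed. For $\sigma\in\Irr(B,M)$ the set
\[
W_\sigma=\{w\in W: d(v(w),\sigma)\leqslant c\}
\]
is either empty or a class. Distinct $\sigma$ give disjoint sets, since they are at distance greater than $c$.

\smallskip
\emph{Step 3: a class on which $s$ is unbounded equals some $W_\sigma$.} Choose points $w_k=(s_k,z_k)$ in the class with $s_k$ increasing to infinity and $\eta(s_k)\leqslant2^{-k}$. Then $d(v(w_k),v(w_{k+1}))\leqslant2^{-k}$. So there are unitaries $u_k$ such that the tuples $u_kv(w_k)u_k^*$ form a Cauchy sequence for $\|\cdot\|_2$. They are bounded in operator norm, and hence converge to a tuple $v$ in $M$.

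By Step 2 we have $v=\Pi(S_B)$ for an irreducible $\Pi\colon B\to M^\omega$. As $S_B$ generates $B$, the image of $\Pi$ lies in $M$. So $\Pi$ is an element $\sigma$ of $\Irr(B,M)$. Since $d(v(w_k),\sigma)\to0$, the class is $W_\sigma$.

\smallskip
\emph{Step 4: the decomposition.} For a class $\alpha$, put $H^\alpha_s(z)=q(H_s(z))$ if $(s,z)\in\alpha$, and $H_s^\alpha(z)=*$ otherwise. This is continuous in $(s,z)$. Indeed, $\alpha$ and $W\setminus\alpha$ are closed, and $q\circ H=*$ on the closure of the complement of $W$. So the stable class $[H^\alpha]$ of $H^\alpha_s$ does not depend on $s$.

By compactness only finitely many classes meet $\{s_0\}\times Q$. The map $q\circ H_{s_0}$ factors through the fold map of a finite wedge of copies of $K$, and its components are the corresponding maps $H^\alpha_{s_0}$. Hence
\[
\theta_{\pi,\rho}(g\circ f)=\sum_\alpha[H^\alpha].
\]
If $s$ is bounded on $\alpha$, then $H^\alpha_s$ is eventually constant and $[H^\alpha]=0$. Write $H^\sigma$ for the family attached to $W_\sigma$, which is constant if $W_\sigma$ is empty. By Step 3 it remains to prove that $[H^\sigma]=\theta_{\pi,\sigma}(f)\circ\theta_{\sigma,\rho}(g)$.

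We show that $H^\sigma_s$ and $q\circ F^\sigma_s\circ G^\sigma_{T(s)}$ become uniformly close as $s\to\infty$. Let $w=(s,z)$ and put $y=G^\sigma_{T(s)}(z)$.

If $d(v(w),\sigma)\leqslant c$, then $H^\sigma_s(z)=q(H_s(z))$; when $w\notin W$ both sides are $*$. By (b) and the Lipschitz property, $\Lambda_\pi(\phi_{T(s),z}\circ f_s)$ and $\Lambda_\pi(f^\sigma_{s,y})$ differ by $O(1/s)$. So the two maps are close at $z$.

If $d(v(w),\sigma)>c$, then $H^\sigma_s(z)=*$. For large $s$ we have $y\in V'$, by \eqref{near} applied to $g$. Then $f^\sigma_{s,y}=0$, and so $F^\sigma_s(y)=*$ as well. This completes the proof.
\end{proof}

\subsection{The functor $\Theta_M$}
By Proposition \ref{coeff} and Theorem \ref{compose}, the matrices $(\theta_{\pi,\sigma})$ already define a functor. We now pass from irreducible homomorphisms to traces. Call $\pi\in\Irr(A,M)$ \emph{generating} if $\pi(A)''=M$.

\begin{lem}\label{index}
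If $\theta_{\pi,\sigma}(f)\neq0$ and $\pi$ is generating, then $\sigma$ is generating.
\end{lem}

\begin{proof}
Put $N=\sigma(B)''$, so that $N'\cap M=\CC$. Let $E_N$ be the trace preserving conditional expectation onto $N$. For every $t\geqslant t_0$ the map $q\circ F_t^{\pi,\sigma}$ is nonconstant. By \eqref{near}, for every $\epsilon>0$ there is therefore a conjugate $\pi'$ of $\pi$ with $\|\pi'(\gamma)-E_N(\pi'(\gamma))\|_2\leqslant\epsilon$ for all $\gamma\in S_A$.

Consider the basic construction $\langle M,e\rangle$ of $N\subset M$, with its semifinite trace normalized by $\Tr(e)=1$ \cite{Jones}. We have $M'\cap\langle M,e\rangle=J(N'\cap M)J=\CC$. For every unitary $w\in M$ we have
\[
\|wew^*-e\|_{2,\Tr}^2=2\|w-E_N(w)\|_2^2 .
\]
Apply \eqref{T} to the action $\Ad\circ\,\pi'$ on $L^2(\langle M,e\rangle,\Tr)$. The vector $Pe$ is a contraction in $\langle M,e\rangle$ that commutes with $\pi'(A)''=M$. So it is a scalar $\lambda$, and $\|e-\lambda\|_{2,\Tr}\leqslant\sqrt2\epsilon/\kappa_A$.

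For small $\epsilon$ we get $\lambda\neq0$ and hence $\Tr(1)<\infty$. Then $\|e-\lambda\|^2_{2,\Tr}\geqslant1-1/\Tr(1)$. Letting $\epsilon\to0$ gives $\Tr(1)=1$. Thus $e=1$ and $N=M$.
\end{proof}

Recall that $T_M(A)$ is the set of tracial states of $A$ whose GNS representation generates a factor isomorphic to $M$. The map $\pi\mapsto\tau\circ\pi$ identifies $T_M(A)$ with the set of $\Aut(M)$-orbits of generating classes in $\Irr(A,M)$.

\begin{thm}\label{main2}
For every finite factor $M$ there is an additive functor $\Theta_M\colon\Kaz^{\mathrm{op}}\to\hSp$ with
\[
\Theta_M(\C(K)\otimes A,n)=\Sigma^n\Sigma^\infty\big(K\wedge T_M(A)_+\big),
\]
where $T_M(A)$ is discrete. On a homomorphism $k^*\otimes\alpha$, with $\alpha\colon A\to B$, it is induced by $k$ and by the following pointed map. A trace $\mu\in T_M(B)$ goes to $\mu\circ\alpha$ if $\alpha(A)$ is weakly dense in the factor generated by $\mu$, and to the basepoint otherwise.
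\end{thm}

\begin{proof}
A morphism between the wedges in question is a matrix of stable maps with finitely many nonzero entries in each column. Represent a morphism of $\Kaz$ by an asymptotic morphism $f$ between suspensions. For $\nu\in T_M(A)$ and $\mu\in T_M(B)$, choose a generating $\sigma$ with $\tau\circ\sigma=\mu$, and put
\[
\Theta_M(f)_{\nu,\mu}=\sum_\pi\theta_{\pi,\sigma}(f).
\]
The sum runs over the generating classes $\pi$ with $\tau\circ\pi=\nu$. By Proposition \ref{coeff} it is a finite sum, it is independent of $\sigma$, and the resulting matrix is column finite. The same proposition shows that the matrix is additive in the class of $f$ and has the stated value on homomorphisms. In particular identities are preserved.

Now apply Theorem \ref{compose} with $\pi$ and $\rho$ generating. By Lemma \ref{index} only generating $\sigma$ contribute to the sum. Summing over the $\pi$ with a given trace, and grouping the $\sigma$ by their traces, gives $\Theta_M(g\circ f)=\Theta_M(f)\circ\Theta_M(g)$.
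\end{proof}

\section{Rigidity of group $C^*$-algebras}\label{rigidity}

\subsection{Finite factor representations are stable homotopy invariants}

\begin{thm}\label{rigid}
Let $A,B$ be Kazhdan algebras, and suppose that $A$ has a tracial state.
\begin{enumerate}
\item If $A$ is a retract of $(B,n)$ in $\NSH$, then $n=0$ and $|T_M(A)|\leqslant|T_M(B)|$ for every finite factor $M$.
\item If $A\cong(B,n)$ in $\NSH$, then there is a bijection between the extreme tracial states of $A$ and those of $B$ under which corresponding traces generate isomorphic factors.
\end{enumerate}
\end{thm}

\begin{proof}
The integral homology of $\Theta_M(B,n)$ is the free abelian group on $T_M(B)$, placed in degree $n$. In (1) it has the homology of $\Theta_M(A)$ as a retract. The extreme tracial states are exactly those that generate factors, so $T_M(A)$ is nonempty for some $M$. This proves (1). In (2) the two homology groups are isomorphic, so $|T_M(A)|=|T_M(B)|$ for every $M$.
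\end{proof}

\begin{ex}
Let $\Gamma$ have property (T). Taking $M=M_n(\CC)$, we see that the class of the full group $C^*$-algebra $C^*(\Gamma)$ in $\NSH$ determines the number of irreducible representations of each finite dimension. For finite groups, the case considered at the end of \cite{Mah}, this determines the $C^*$-algebra. For infinite groups the remaining characters contribute $\mathrm{II}_1$ factors, and these are determined as well.
\end{ex}

\begin{cor}\label{groups}
Let $\Gamma$ and $\Lambda$ be countable groups with property (T), and suppose that $\Gamma$ has trivial amenable radical. If $M_k(C^*_r(\Gamma))\cong(M_l(C^*_r(\Lambda)),n)$ in $\NSH$, then $n=0$, the amenable radical of $\Lambda$ is trivial, and
\[
M_k(L(\Gamma))\cong M_l(L(\Lambda)).
\]
\end{cor}

\begin{proof}
A reduced group $C^*$-algebra has a unique tracial state if and only if the amenable radical is trivial \cite{BKKO}. By Theorem \ref{rigid} we have $n=0$, and $M_l(C^*_r(\Lambda))$ has exactly one extreme tracial state. It therefore has exactly one tracial state, namely the canonical one. This state generates a factor isomorphic to $M_k(L(\Gamma))$.
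\end{proof}

\begin{rem}
Homotopy equivalences and shape equivalences give isomorphisms in $\NSH$ \cite{DadShape}. So Theorem \ref{rigid} and Corollary \ref{groups} apply to them too.
\end{rem}

\begin{ex}
The factor does not determine a group with property (T) in general \cite{Zhou}, but it does so for some groups. The recent preprint \cite{OA} proves the following for $\Gamma=SL_3(\ZZ)$, and for ICC lattices with property (T) over local fields of characteristic zero more generally. If $\Lambda$ is an ICC group and $M_k(L(\Gamma))\cong M_l(L(\Lambda))$, then $k=l$ and $\Lambda\cong\Gamma$.

Granting this, Corollary \ref{groups} shows that the class of $C^*_r(SL_3(\ZZ))$ in $\NSH$ determines $SL_3(\ZZ)$ among all groups with property (T). It also shows that the Morita equivalent algebras $M_k(C^*_r(SL_3(\ZZ)))$ are pairwise nonisomorphic in $\NSH$. Nothing else in this article depends on \cite{OA}.
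\end{ex}

\subsection{Endomorphisms}

\begin{cor}\label{split}
Let $A$ be a Kazhdan algebra with a unique tracial state, and let $M$ be the factor that it generates.
\begin{enumerate}
\item The functor $K\mapsto\C(K)\otimes A$ exhibits $(\SW)^{\mathrm{op}}$ as a retract of the full subcategory of $\NSH$ spanned by the objects $(\C(K)\otimes A,n)$. In particular, the stable homotopy groups of spheres form a retract of the graded endomorphism ring of $A$. Moreover, $\C(K)\otimes A\cong\C(L)\otimes A$ in $\NSH$ if and only if $K$ and $L$ are stably homotopy equivalent.
\item For $k\geqslant2$ the corner embedding $A\to M_k(A)$ is not an isomorphism in $\NSH$.
\item If an automorphism of $A$ is equal to the identity in $\NSH$, then its extension to $M$ is inner.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The set $T_M(A)$ is a point, so $\Theta_M$ is a retraction.

(2) The corner is not weakly dense in any nonzero unital representation of $M_k(A)$. So $\Theta_M$ sends the corner embedding to zero, whereas $\Theta_M(A)$ is the sphere spectrum.

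(3) Let $\alpha$ be the automorphism and let $\sigma\colon A\to M$ be the GNS representation. Then $\theta_{\sigma,\sigma}(\alpha)=\theta_{\sigma,\sigma}(\id)\neq0$. By Proposition \ref{coeff} (3), the homomorphism $\sigma\circ\alpha$ is unitarily conjugate to $\sigma$.
\end{proof}

\begin{rem}
For an infinite group $\Gamma$ with property (T), the algebra $A=C^*_r(\Gamma)$ is KK-equivalent to $A\otimes\cpt$ and to $A\otimes\cZ$. By Corollary \ref{thick} it is isomorphic in $\NSH$ to neither of them, nor to any finite iterated cone of stable, $\cZ$-stable and nuclear algebras.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AGKP} T. Amrutam, D. Gao, S. Kunnawalkam Elayavalli and G. Patchell, \emph{Strict comparison in reduced group $C^*$-algebras}, Invent. Math. (2025).

\bibitem{ABS1} G. Arone, I. Barnea and T. M. Schlank, \emph{Noncommutative CW-spectra as enriched presheaves on matrix algebras}, arXiv:2101.09775.

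\bibitem{ABS2} G. Arone, I. Barnea and T. M. Schlank, \emph{Suspension spectra of matrix algebras, the rank filtration, and rational noncommutative CW-spectra}, arXiv:2101.09778.

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{BBHU} I. Ben Yaacov, A. Berenstein, C. W. Henson and A. Usvyatsov, \emph{Model theory for metric structures}, London Math. Soc. Lecture Note Ser. 350 (2008), 315--427.

\bibitem{Bla} B. Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem{BKKO} E. Breuillard, M. Kalantar, M. Kennedy and N. Ozawa, \emph{$C^*$-simplicity and the unique trace property for discrete groups}, Publ. Math. IH\'ES 126 (2017), 35--71.

\bibitem{Brown} N. P. Brown, \emph{Kazhdan's property T and $C^*$-algebras}, J. Funct. Anal. 240 (2006), 290--296.

\bibitem{Chr} E. Christensen, \emph{Subalgebras of a finite algebra}, Math. Ann. 243 (1979), 17--29.

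\bibitem{Con76} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976), 73--115.

\bibitem{Con80} A. Connes, \emph{A factor of type $\mathrm{II}_1$ with countable fundamental group}, J. Operator Theory 4 (1980), 151--153.

\bibitem{ConBook} A. Connes, \emph{Noncommutative geometry}, Academic Press, 1994.

\bibitem{ConHig} A. Connes and N. Higson, \emph{D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante}, C. R. Acad. Sci. Paris 311 (1990), 101--106.

\bibitem{ConJon} A. Connes and V. Jones, \emph{Property T for von Neumann algebras}, Bull. London Math. Soc. 17 (1985), 57--62.

\bibitem{DadNote} M. D\u{a}d\u{a}rlat, \emph{A note on asymptotic homomorphisms}, $K$-Theory 8 (1994), 465--482.

\bibitem{DadShape} M. D\u{a}d\u{a}rlat, \emph{Shape theory and asymptotic morphisms for $C^*$-algebras}, Duke Math. J. 73 (1994), 687--711.

\bibitem{DykHar} K. Dykema and P. de la Harpe, \emph{Some groups whose reduced $C^*$-algebras have stable rank one}, J. Math. Pures Appl. 78 (1999), 591--608.

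\bibitem{FHS} I. Farah, B. Hart and D. Sherman, \emph{Model theory of operator algebras II: model theory}, Israel J. Math. 201 (2014), 477--505.

\bibitem{Jones} V. F. R. Jones, \emph{Index for subfactors}, Invent. Math. 72 (1983), 1--25.

\bibitem{LSV} A. Levit, R. Slutsky and I. Vigdorovich, \emph{Spectral gap and character limits in arithmetic groups}, arXiv:2308.05562.

\bibitem{Mah} S. Mahanta, \emph{Noncommutative stable homotopy and stable infinity categories}, J. Topol. Anal. 7 (2015), 135--165.

\bibitem{MahSym} S. Mahanta, \emph{Symmetric monoidal noncommutative spectra, strongly self-absorbing $C^*$-algebras, and bivariant homology}, J. Noncommut. Geom. 10 (2016), 1269--1301.

\bibitem{OA} OpenAI, \emph{The arithmetic category and stable recovery of lattice factors}, preprint (2026), github.com/openai/math.

\bibitem{Ska} G. Skandalis, \emph{Une notion de nucl\'earit\'e en $K$-th\'eorie}, $K$-Theory 1 (1988), 549--573.

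\bibitem{Thom} A. Thom, \emph{Connective $E$-theory and bivariant homology for $C^*$-algebras}, thesis, Universit\"at M\"unster, 2003.

\bibitem{Zhou} S. Zhou, \emph{ICC property (T) groups without $W^*$-superrigidity}, arXiv:2608.02327.

\end{thebibliography}

\end{document}
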